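\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Root-lattice series for plumbed $3$-manifolds]{Invariance, uniqueness, and radial limits\\ of root-lattice series for plumbed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K31 (primary), 57K16, 17B22 (secondary)}

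\begin{abstract}
Moore and Tarasca wrote the series $\widehat Z$ of a definite plumbed $3$-manifold as an average of series indexed by Weyl chambers, each invariant under Neumann moves between reduced trees. We show that such a series is a homeomorphism invariant whenever its defining sum exists. We classify the Neumann-invariant series without assuming that their coefficients are products over the vertices. Up to a scalar exactly one is Weyl invariant, and in general it is not $\widehat Z$. Finally, every chamber series recovers the Witten--Reshetikhin--Turaev invariants as radial limits, for all negative-definite plumbings and for many indefinite ones. This proves the radial limit conjecture of Gukov--Pei--Putrov--Vafa for all simple Lie algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The series $\widehat Z_a(q)$ of Gukov--Pei--Putrov--Vafa \cite{GPPV} and Gukov--Manolescu \cite{GM} was proposed as a step toward categorifying the Witten--Reshetikhin--Turaev (WRT) invariants. It is defined for weakly negative-definite plumbing trees, and Park \cite{Par} extended it from $A_1$ to any root lattice. At each \emph{node} of the tree, meaning a vertex of degree at least $3$, one expands the inverse of the Weyl denominator in a chamber and then averages over the chambers.

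Moore and Tarasca \cite{MT1}, building on Ri \cite{Ri}, omit the average and obtain a series $\Y_{\xi,a}(q)$ for each assignment $\xi$ of chambers to the nodes. Their main theorem concerns trees that are reduced and refinable, the latter meaning weakly definite up to Neumann moves. It says that, among series whose coefficients are products over the vertices, the averages of the $\Y_{\xi,a}$ are exactly those invariant under Neumann moves between reduced trees. It also asserts that invariance under the Weyl group $W$ singles out $\widehat Z_a$. In \cite{MT2} they obtain invariance without refinability, still for reduced trees, by adding a second variable.

Here we treat arbitrary trees $\Gamma$ with invertible framing matrix, using the single variable $q$. Call $(\Gamma,\xi)$ \emph{summable} if the sums defining $\Y_{\xi,a}$ have finitely many terms below each power of $q$. This only says that the series exist.

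\begin{thm}\label{thm:1}
For every root system and every summable pair $(\Gamma,\xi)$, the series $\Y_{\xi,a}(q)$ depends only on the oriented manifold $M(\Gamma)$, the generalized $\mathrm{Spin}^c$-structure $a$, and the chambers that $\xi$ places on the Seifert pieces of $M(\Gamma)$. It is preserved by every orientation-preserving homeomorphism respecting these data.
\end{thm}

The precise form is Theorem \ref{thm:inv}. Invariance under moves does not give this by itself, since a homeomorphism might permute $\mathrm{Spin}^c$-structures in a way that the moves do not; see \cite[Appendix~A]{AJP} and \cite[\S1.5]{MT1}. We rely on a theorem of Popescu-Pampu \cite{PP} for singularity links and adapt its proof to indefinite trees.

For uniqueness we drop the product assumption. A \emph{weighting} attaches to each abstract tree $T$ an arbitrary formal series $C_T$ in the variables of its nodes, which supplies the coefficients of a $q$-series for every framing of $T$. It is \emph{invariant} if three of the five Neumann moves preserve this $q$-series (Definition \ref{def:weighting}). Let $K_\chi$ be the expansion of the inverse Weyl denominator in the chamber $\chi$.

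\begin{thm}\label{thm:2}
A weighting is invariant if and only if there are constants $\lambda_\chi$ such that, for all $T$,
\[
C_T=\sum_{\chi}\lambda_\chi\prod_{v\text{ node}}K_\chi(z_v)^{\deg v-2}.
\]
Up to a scalar, exactly one invariant weighting has a $W$-invariant $q$-series. That series is
\[
\Y^+_a(q):=\frac1{|W|}\sum_\chi \Y_{(\chi,\dots,\chi),a}(q).
\]
\end{thm}

The weightings of product form in this list come from a single chamber, which recovers the classification in \cite{MT1}. By contrast, the negative-definite moves alone admit infinitely many product solutions \cite{AJK}. The series $\Y^+_a$ equals $\widehat Z_a$ on trees with one node, but not in general. So the last assertion of \cite[Thm~1]{MT1} needs correcting: on a tree with $n\geq1$ nodes, the $W$-invariant combinations of the $\Y_{\xi,a}$, as functions of the framings, span a space of dimension $|W|^{n-1}$ (Proposition \ref{prop:conseq}).

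The WRT invariants do not single out $\widehat Z_a$ either. Call $(\Gamma,\xi)$ \emph{positive} if the quadratic form in the exponent of $q$ is positive on the cone of summation. This holds for every $\xi$ on a weakly negative-definite tree, and for some $\xi$ on many trees that are not refinable.

\begin{thm}\label{thm:3}
Let $\mathfrak g$ be a simple Lie algebra, let $k\geq h^\vee$ be an integer, and let $\tau_k$ be the WRT invariant of $\mathfrak g$ at level $k-h^\vee$. For every positive pair $(\Gamma,\xi)$,
\[
\lim_{\hbar\to0^+}\ \sum_a\omega_k(a)\,\Y_{\xi,a}\bigl(e^{2\pi i/k-\hbar}\bigr)=\tau_k(M(\Gamma)),
\]
where $\omega_k(a)$ is the Gauss sum \eqref{eq:omega}. The sum has an asymptotic expansion in powers of $\hbar$, which is the same for all positive $\xi$.
\end{thm}

Averaging over $\xi$ proves the conjecture of \cite{GPPV} for Park's series, for all $\mathfrak g$ and all weakly negative-definite trees. As in \cite{Mur2}, the limit is taken after summing over $a$. The cases previously known to us are due to Murakami \cite{Mur2} for $\mathfrak{sl}_2$ and negative-definite trees, to Murakami--Terashima \cite{MuT} for simply laced $\mathfrak g$ and Seifert homology spheres, and to Murakami \cite{Mur1} for $\mathfrak{sl}_2$ and indefinite unimodular H-graphs on six vertices. We follow Murakami's plan of an Euler--Maclaurin expansion followed by pruning the tree. The new step is to eliminate each variable as its vertex is pruned. Then only Weyl-alternating functions of a single variable occur, and these are divisible by the Weyl denominator.

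Some restriction on the tree is unavoidable. If the fiber over a node has negative self-linking number, no nonzero invariant weighting is summable (Proposition \ref{prop:conseq}). For $A_1$, a positive $\xi$ exists as soon as all these numbers are positive (Lemma \ref{lem:exist}). We do not prove Theorem \ref{thm:3} in the borderline case of pairs that are summable but not positive.

\subsection*{Structure of the paper}
Conventions are fixed in \S\ref{sec:back}, and the series is defined in \S\ref{sec:series}. Theorems \ref{thm:1}, \ref{thm:2}, and \ref{thm:3} are proved in \S\ref{sec:inv}, \S\ref{sec:char}, and \S\ref{sec:lim}. Indefinite examples appear in \S\ref{sec:ex}.

\section{Notation and background}\label{sec:back}

This section fixes conventions for root lattices, signed plumbings, and $\mathrm{Spin}^c$-structures. Our lattice vectors are half of those in \cite{MT1}.

\subsection{Root lattices}
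Let $\Delta$ be a root system spanning a Euclidean space $\ft$ of dimension $r\geq1$. Let $Q$ and $P$ be its root and weight lattices, $\Delta^+$ a positive system, and $\rho$ the Weyl vector. A chamber $\chi$ has a positive system $\Delta_\chi=w\Delta^+$. Put $\rho_\chi=w\rho$ and $\sgn\chi=\sgn w$, and define
\[
D(z)=\prod_{\alpha\in\Delta^+}(z^{\alpha/2}-z^{-\alpha/2})=\sum_{w\in W}\sgn(w)z^{w\rho},\qquad
K_\chi(z)=\sgn(\chi)\,z^{-\rho_\chi}\prod_{\alpha\in\Delta_\chi}\sum_{i\geq0}z^{-i\alpha}.
\]
Then
\begin{equation}\label{eq:DK}
DK_\chi=1,\qquad D(z^{-1})=(-1)^{|\Delta^+|}D(z),\qquad K_\chi(z^{-1})=(-1)^{|\Delta^+|}K_{-\chi}(z).
\end{equation}
The opposite chamber $-\chi$ exists even when $-1\notin W$. It takes the place of the element $\iota$ in \cite{MT1}. For $n\geq1$ the support of $K_\chi^n$ is $-n\rho_\chi-\Z_{\geq0}\Delta_\chi$, whose unique shortest vector is $-n\rho_\chi$. Hence
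\begin{equation}\label{eq:apex}
z^{-n\rho_\chi}\text{ occurs in }K_{\chi'}^n\iff\chi'=\chi .
\end{equation}

\subsection{Plumbings}
A plumbing tree $\Gamma$ has vertex set $V$, integer framings $m_v$, and a sign on each edge. Its framing matrix $B$ has diagonal entries $m_v$ and has the edge signs off the diagonal. We always assume $\det B\neq0$. Let $\sigma$ be the signature of $B$, let $\pi$ be its number of positive eigenvalues, and let $N\subseteq V$ be the set of nodes.

The plumbed manifold $M=M(\Gamma)$ has $H_1(M)=\Z^V/B\Z^V$, where $e_v$ is the class of a fiber over $v$. The linking numbers of the fibers are the entries of
\[
G:=-B^{-1}.
\]
On $\ft^V$ put $(x,y)=\sum_v\langle x_v,y_v\rangle$ and $E(x)=\frac12(x,Gx)$. A \emph{branch} at $v$ is a component of $\Gamma\setminus v$.

\begin{lemma}\label{lem:branch}
Let $\Gamma'$ be a branch at $v$, with framing matrix $B'$.
\begin{enumerate}[(i)]
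\item If $G_{vv}\neq0$, then $\det B'\neq0$, and $G_{uw}=G_{uv}G_{vw}/G_{vv}$ for $u\in\Gamma'$ and $w\notin\Gamma'$.
\item If $B'y=0$ and $y\neq0$, then $Ge_v$ is a nonzero multiple of $y$, extended by zero. In particular $G_{vv}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), $By$ is nonzero and supported at $v$. This also gives $\det B'\neq0$ in (i). The rows of $BG=-1$ indexed by $\Gamma'$ then show that, for $w\notin\Gamma'$, the vector $(G_{uw})_{u\in\Gamma'}$ is $G_{vw}$ times a vector independent of $w$. Taking $w=v$ identifies that vector.
\end{proof}

\subsection{Neumann moves}
Each move $\Gamma_\circ\to\Gamma$ below comes with a linear map $\phi$, which fixes the basis vectors not mentioned. Let $\varepsilon=\pm1$.
\begin{enumerate}
\item[(F)] Change the signs of all edges at a vertex $v$. Here $\phi(e_v)=-e_v$.
\item[(A$\varepsilon$)] Delete a vertex $u$ of degree $2$ and framing $\varepsilon$. Subtract $\varepsilon$ from the framings of its neighbors $v,w$, and join them by an edge of sign $-\varepsilon B_{uv}B_{uw}$. Here $\phi(e_u)=-\varepsilon(B_{uv}e_v+B_{uw}e_w)$.
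\item[(B$\varepsilon$)] Delete a leaf $u$ of framing $\varepsilon$, and subtract $\varepsilon$ from the framing of its neighbor $v$. Here $\phi(e_u)=-\varepsilon B_{uv}e_v$.
\item[(C)] Delete a vertex $u$ of degree $2$ and framing $0$ whose edges have opposite signs. Merge its neighbors $v_1,v_2$ into one vertex $v$, adding their framings. Here $\phi$ is defined on the vectors with $x_u=0$, and $\phi(e_{v_i})=e_v$.
\end{enumerate}
Up to flips (F), these are the five moves of \cite{MT1}. Each is realized by an orientation-preserving homeomorphism that induces $\phi$ on $H_1$ and takes fibers over the remaining vertices to fibers \cite[\S2]{Neu}. Taking a Schur complement gives
\begin{equation}\label{eq:schur}
E_\circ(x)=E(\phi x)-\tfrac\varepsilon2|x_u|^2\ \text{ for (A$\varepsilon$), (B$\varepsilon$)},\qquad E_\circ(x)=E(\phi x)\ \text{ for (F), (C)}.
\end{equation}

\subsection{Generalized $\mathrm{Spin}^c$-structures}\label{sec:spinc}
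Following \cite{Par}, put $\delta_v=(2-\deg v)\rho$ and
\[
\mathsf B_Q=(\delta+Q^V)/BQ^V .
\]
An ordinary $\mathrm{Spin}^c$-structure is a class $l\in((\deg v)_v+2\Z^V)/2B\Z^V$ \cite{GM}. It is determined by the quadratic function
\[
x\longmapsto\tfrac12\Bigl(x^tGx+x^tGl+\sum_vx_v\Bigr)\bmod\Z
\]
on $H_1(M)$, and this correspondence is natural under orientation-preserving homeomorphisms \cite{DM}. The map $(l,h)\mapsto l\otimes\rho+h$ identifies $\mathsf B_Q$ with $\mathrm{Spin}^c(M)\times_{H_1(M)}H_1(M;Q)$, where $H_1(M)$ maps to $H_1(M;Q)$ by tensoring with $2\rho$.

Thus homeomorphisms act on $\mathsf B_Q$, and the action depends only on the induced map on $H_1$. For a move the action is $\phi$. Indeed, by \eqref{eq:schur}, $\phi$ preserves the quadratic functions on vectors with $x_u=0$, and these vectors generate $H_1$.

\section{The $q$-series}\label{sec:series}

We now define the series and determine when it exists. An \emph{assignment} $\xi$ is a choice of a chamber $\xi_v$ for each node $v$. Put
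\[
F_\xi=\prod_{v\notin N}D(z_v)^{2-\deg v}\prod_{v\in N}K_{\xi_v}(z_v)^{\deg v-2}.
\]
For any formal series $F=\sum_{\ell\in\delta+Q^V}c(\ell)z^\ell$ and any $a\in\mathsf B_Q$, set
\begin{equation}\label{eq:Y}
\Y_a[\Gamma,F]=s(\Gamma)\,q^{\frac12(3\sigma-\tr B)|\rho|^2}\sum_{\ell\in a}c(\ell)\,q^{E(\ell)},\qquad
s(\Gamma)=\Bigl((-1)^\pi\prod_{\text{edges }uv}B_{uv}\Bigr)^{|\Delta^+|}.
\end{equation}
We call $F$ \emph{summable} on $\Gamma$ if, for each real $n$, its support contains only finitely many $\ell$ with $E(\ell)\leq n$. The series of the introduction is $\Y_{\xi,a}=\Y_a[\Gamma,F_\xi]$. When all edges are positive, it is the series of \cite{MT1}. Since $\sum_v(2-\deg v)$ is even,
\begin{equation}\label{eq:equiv}
\Y_{w\xi,wa}=\Y_{\xi,a}\qquad\text{for }w\in W.
\end{equation}

Let $\Omega_\xi\subset\ft^V$ be the cone generated by the vectors $-\alpha e_v$ with $v\in N$ and $\alpha\in\Delta_{\xi_v}$. It contains no line. The support of $F_\xi$ is a finite union of translates of the semigroup generated by these vectors.

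\begin{definition}
The pair $(\Gamma,\xi)$ is \emph{summable} if $F_\xi$ is summable on $\Gamma$. It is \emph{positive} if $E>0$ on $\Omega_\xi\setminus\{0\}$.
\end{definition}

A tree is \emph{weakly negative definite} if $G|_{N\times N}$ is positive definite. Then every $\xi$ is positive, and $\widehat Z_a$ is the average of all the $\Y_{\xi,a}$ \cite[\S3.4]{MT1}. Weakly positive-definite trees are covered by reversing the orientation and replacing $q$ with $q^{-1}$.

\begin{lemma}\label{lem:exist}
\begin{enumerate}[(i)]
\item A positive pair is summable, and its series converge for $0<|q|<1$.
\item If $(\Gamma,\xi)$ is summable, then $E\geq0$ on $\Omega_\xi$. In particular $G_{vv}\geq0$ at all nodes.
\item If $G_{vv}>0$ at all nodes, there are signs $\eta_v$, unique up to a global sign, with $\eta_u\eta_vG_{uv}>0$ for all nodes $u,v$. For $A_1$, both assignments $\xi_v=\eta_v\chi$ are positive.
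\end{enumerate}
\end{lemma}

\begin{proof}
For a positive pair, $E$ grows quadratically on the support and the coefficients grow polynomially. This gives (i). If $E$ is negative somewhere on $\Omega_\xi$, it is negative at a point $x$ of the semigroup. Then $E(\ell+nx)\to-\infty$ for $\ell$ in the support, which gives (ii).

In (iii), Cramer's rule gives $G_{uv}=\pm\det B'/\det B$, where $B'$ is the framing matrix of the complement of the path from $u$ to $v$. Each component of this complement is a branch at a node, so $G_{uv}\neq0$ by Lemma \ref{lem:branch}. Fix a node $o$ and let $\eta_v$ be the sign of $G_{ov}$. The median of three nodes $o,u,v$ is a node, and Lemma \ref{lem:branch}(i) applied there gives $G_{ou}G_{ov}G_{uv}>0$. For $A_1$, every term of $E$ is then nonnegative on $\Omega_\xi$, and the diagonal coefficients are positive.
\end{proof}

\section{Invariance of the $q$-series}\label{sec:inv}

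We first bring a summable pair to a normal form, and then show that homeomorphisms preserve that form.

\subsection{Moves}
Write $\phi_*F$ for the series obtained from $F$ by replacing each $z^\ell$ with $z^{\phi\ell}$.

\begin{lemma}\label{lem:moves}
Let $\Gamma_\circ\to\Gamma$ be a move.
\begin{enumerate}[(i)]
\item Let $F$ be summable on $\Gamma_\circ$, and equal to $\prod_{v\notin N_\circ}D(z_v)^{2-\deg v}$ times a series in the node variables. Then $\phi_*F$ is defined and summable on $\Gamma$, and
\[
\Y_a[\Gamma_\circ,F]=\frac{s(\Gamma_\circ)}{s(\Gamma)}\,\Y_{\phi a}[\Gamma,\phi_*F].
\]
\item If $(\Gamma_\circ,\xi_\circ)$ is summable, each node of $\Gamma$ inherits a well-defined chamber, which is reversed at a flipped vertex. The resulting pair $(\Gamma,\xi)$ is summable, and $\Y_{\xi_\circ,a}=\Y_{\xi,\phi a}$.
\item If the move is {\rm(F)}, {\rm(A$\varepsilon$)}, or a move {\rm(B$\varepsilon$)} with $v\notin N_\circ$, then summability of $(\Gamma,\xi)$ implies that of $(\Gamma_\circ,\xi_\circ)$.
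\end{enumerate}
\end{lemma}

\begin{proof}
On the support of $F$ we have $\ell_u=0$ for (A$\varepsilon$) and (C), and $|\ell_u|=|\rho|$ for (B$\varepsilon$). The number $3\sigma-\tr B$ is larger by $\varepsilon$ on $\Gamma_\circ$ for (B$\varepsilon$), and is unchanged by the other moves. By \eqref{eq:schur}, $\ell$ and $\phi\ell$ therefore contribute the same power of $q$ to \eqref{eq:Y}. This proves (i).

Suppose that in (C) both $v_1$ and $v_2$ are nodes, with different chambers. Choose a root $\alpha$ positive for the first chamber and negative for the second. Translation by $-\alpha e_{v_1}+\alpha e_{v_2}$ maps the support into itself and does not change $\phi\ell$. This contradicts summability, so $\xi$ is well defined.

The ratio $s(\Gamma_\circ)/s(\Gamma)$ is $(-1)^{|\Delta^+|\deg v}$ for (F), is $(-\varepsilon B_{uv})^{|\Delta^+|}$ for (B$\varepsilon$), and is $1$ for (A$\varepsilon$) and (C). By \eqref{eq:DK}, in each case $\phi_*F_{\xi_\circ}$ is $F_\xi$ times this same sign. This proves (ii). In (iii), either $\phi$ is a bijection between the two supports or both supports are finite.
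\end{proof}

Call $\Gamma$ \emph{normal} if its edges are positive and $m_v\leq-2$ for all $v\notin N$. We also count the single vertex of framing $-1$ as normal.

\begin{lemma}\label{lem:reduce}
Every summable pair is joined to a pair on a normal tree by moves and inverse moves through summable pairs. No node is created along the way.
\end{lemma}

\begin{proof}
We run Neumann's algorithm \cite[\S4]{Neu}, using inverse moves only as Lemma \ref{lem:moves}(iii) allows, and using flips freely. First remove all vertices of degree $1$ or $2$ with framing $\pm1$, and all vertices of degree $2$ with framing $0$.

Suppose $u$ is a leaf of framing $0$, with neighbor $v$. Then $Ge_v=\pm e_u$. If $v$ were a node, we would have
\[
E(\ell-n\alpha e_v)=E(\ell)\mp n\langle\alpha,\ell_u\rangle\qquad\text{for }\alpha\in\Delta_{\xi_v}.
\]
As $\ell_u$ can be $\rho$ or $-\rho$, this contradicts summability. So $v$ is not a node. The inverse of (A$\varepsilon$) on the edge $uv$, followed by (B$\varepsilon$) at $u$, changes $m_v$ by $\varepsilon$ and leaves a leaf of framing $0$. We may thus make $m_v=1$ and remove $v$. After an inverse of (B$-$), the same step turns the single vertex of framing $1$ into that of framing $-1$.

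Repeating these steps, we reach either the single vertex of framing $-1$ or a tree with $|m_v|\geq2$ for all $v\notin N$. In the second case, traverse each maximal chain of non-nodes from one end to the other. At a vertex whose current framing is $m\geq1$, insert $m-1$ vertices directly ahead of it by inverses of (A$-$) or (B$-$), and then remove it by (A$+$) or (B$+$). This replaces it by $m-1$ vertices of framing $-2$ and lowers the framings of its former neighbors by $1$. Each framing is lowered at most once before its turn, so all framings on the chain end up at most $-2$. Finally, make the edges positive by flips.
\end{proof}

\subsection{Homeomorphisms}
Let $\Gamma$ be normal. Cut $M$ along one torus for each chain joining two nodes, counting an edge between two nodes as an empty chain. Let $M_v$ be the piece containing the node $v$. It is Seifert fibered over a surface of genus $0$, with one singular fiber for each chain running from $v$ to a leaf. These are the \emph{Seifert pieces} of Theorem \ref{thm:1}. We regard an assignment as a chamber for each piece and each orientation of its fibers, with opposite orientations receiving opposite chambers.

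\begin{proposition}\label{prop:rigid}
Let $\Gamma$ and $\Gamma'$ be normal trees, each admitting a summable assignment. Let $f\colon M(\Gamma)\to M(\Gamma')$ be an orientation-preserving homeomorphism. Then there are an isomorphism of framed trees $\theta\colon\Gamma\to\Gamma'$ and a sign $\varepsilon$ with $f_*e_v=\varepsilon e_{\theta v}$ for all $v$. After an isotopy, $f$ maps each $M_v$ to $M'_{\theta v}$, preserving fibers and multiplying their orientations by $\varepsilon$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_n$ be a maximal chain starting next to a node $v_0$. In the homology of a torus cutting the chain, let $\gamma_i$ be the fiber over $v_i$. Let $\gamma_{n+1}$ be the fiber over the node at the far end, or the meridian of the solid torus if the chain ends in a leaf. Then
\[
\gamma_{i-1}+m_{v_i}\gamma_i+\gamma_{i+1}=0 .
\]
Orient the torus as the boundary of the side containing $v_0$. The intersection number $\gamma_i\cdot\gamma_{i+1}=\pm1$ is then the same for all $i$ and all chains. Since $m_{v_i}\leq-2$, the number $\gamma_0\cdot\gamma_{n+1}$ is nonzero with that same sign. Moreover, the $\gamma_i$ are the lattice points on the compact edges of the convex hull of the nonzero lattice points in the cone spanned by $\gamma_0$ and $\gamma_{n+1}$ \cite[\S4]{PP}. Therefore:
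\begin{equation}\label{eq:hull}
\text{the oriented torus, }\gamma_0\text{, and the line through }\gamma_{n+1}\text{ determine all }\gamma_i\text{ and }m_{v_i}.
\end{equation}

\emph{At least two nodes.} We claim that the $M_v$ are the JSJ pieces of $M$. The singular fibers and boundary tori of $M_v$ number $\deg v\geq3$ in total. So $M_v$ is irreducible, has incompressible boundary, and is not $T^2\times I$. By \cite[\S\S1.5--1.6]{AFW}, it suffices to show that no Seifert fibrations of adjacent pieces have matching fibers.

The fibration of $M_v$ is unique up to isotopy, unless $\deg v=3$ and $v$ is adjacent to two leaves $u_1,u_2$ of framing $-2$. In that case $M_v$ is the twisted interval bundle over the Klein bottle. It has exactly one other fibration, over the M\"obius band, whose fiber is torsion in $H_1(M_v)$.

The plumbing fibers of adjacent pieces do not match, as $\gamma_0\cdot\gamma_{n+1}\neq0$. Two M\"obius fibers do not match, as $H_1(M)$ is finite. Suppose the M\"obius fiber of $M_v$ matches the plumbing fiber of $M_w$. Then the branch at $w$ containing $v$ has infinite first homology, so its framing matrix has a kernel vector $y\neq0$. This vector satisfies $y_{u_1}=y_{u_2}=y_v/2$. Choose $\ell$ in the support of $F_\xi$ with $\ell_v=-\rho_{\xi_v}$ and $\ell_{u_1}=\ell_{u_2}=\rho_{\xi_v}$. By Lemma \ref{lem:branch}(ii), $(G\ell)_w=0$ and $G_{ww}=0$. So $E(\ell)$ is independent of $\ell_w$, contradicting summability. This proves the claim.

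A normal tree with at most one node gives a Seifert manifold, so $\Gamma'$ also has at least two nodes. By uniqueness of the JSJ decomposition, $f$ is isotopic to a map taking pieces to pieces. Each piece has only one fibration with orientable base, so we may assume that $f$ preserves fibers. It then matches up the nodes and the chains of the two trees.

Let $\varepsilon_v$ be the effect of $f$ on the fiber orientation of $M_v$. By \eqref{eq:hull}, corresponding chains at $v$ have the same framings, and $f_*\gamma_i=\varepsilon_v\gamma_i'$ for all $i$. In particular $\varepsilon_v$ is independent of $v$. Finally, $m_v$ is determined by the relation $m_v\gamma_0+\sum\gamma_1=0$, summed over the chains at $v$. This relation holds in the homology of $M_v$ minus its singular fibers, where $\gamma_0$ has infinite order. So the framings of the nodes agree too.

\emph{At most one node.} The chains are negative definite. If there is a node $v$, then $G_{vv}\neq0$ by Cramer's rule, so $G_{vv}>0$ by Lemma \ref{lem:exist}(ii). The Schur complement at $v$ is $-1/G_{vv}$. Hence $\Gamma$ and $\Gamma'$ are negative definite. Apart from the trivial case of $S^3$, they are minimal normal crossings resolution graphs of surface singularities. Popescu-Pampu \cite[\S9]{PP} proved that the plumbing structure of such a resolution is determined up to isotopy by the oriented link. So $f$ is isotopic to a map preserving the plumbing tori and fibrations. Since it preserves the intersection numbers of adjacent fibers, it acts on all fiber orientations by the same sign.
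\end{proof}

Here is the precise form of Theorem \ref{thm:1}.

\begin{theorem}\label{thm:inv}
\begin{enumerate}[(i)]
\item For a summable pair $(\Gamma,\xi)$, Lemma \ref{lem:reduce} gives a summable pair $(\bar\Gamma,\bar\xi)$ with $\bar\Gamma$ normal, and a homeomorphism $g\colon M(\Gamma)\to M(\bar\Gamma)$. Each Seifert piece inherits its fiber and chamber from a node of $\Gamma$, and $\Y_{\xi,a}=\Y_{\bar\xi,g_*a}$.
\item In the setting of Proposition \ref{prop:rigid}, let $\xi$ be summable and let $(f_*\xi)_{\theta v}=\varepsilon\xi_v$ be the transported assignment. Then $f_*\xi$ is summable, and $\Y_{f_*\xi,f_*a}=\Y_{\xi,a}$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:moves} and \ref{lem:reduce}. In (ii), $f$ acts on $H_1$ as $\theta$ does, followed by flips at all vertices if $\varepsilon=-1$. By \S\ref{sec:spinc}, it acts on $\mathsf B_Q$ in the same way. Now apply Lemma \ref{lem:moves}(ii).
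\end{proof}

\begin{corollary}\label{cor:undecorated}
The following are $W$-invariant homeomorphism invariants of the pair $(M,a)$ alone:
\begin{enumerate}[(i)]
\item $\widehat Z_a$ and $\Y^+_a$, for negative-definite trees with positive edges;
\item for $A_1$ and normal trees with $G_{vv}>0$ at all nodes, the average of the two series given by Lemma \ref{lem:exist}(iii).
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the reduction to a normal tree uses only (A$-$) and (B$-$). These keep the edges positive and merely forget some nodes. In every case we thus average over a $W$-stable set of assignments on a normal tree, and the set is preserved by $\theta$ and by $\xi\mapsto-\xi$. Apply Theorem \ref{thm:inv} and \eqref{eq:equiv}.
\end{proof}

\section{Characterization of invariant weightings}\label{sec:char}

This section proves Theorem \ref{thm:2}. We turn invariance into linear relations among the $C_T$, and then bound the dimension of their solution space.

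\begin{definition}\label{def:weighting}
A \emph{weighting} assigns to each abstract tree $T$, compatibly with isomorphisms, a complex formal series $C_T$ with exponents in $\prod_{v\in N}(\delta_v+Q)$. For a plumbing tree $\Gamma$ with underlying tree $T$, its $q$-series is $\Y_a[\Gamma,F_T]$, where
\[
F_T=C_T\prod_{v\notin N}D(z_v)^{2-\deg v}.
\]
The weighting is \emph{invariant} if the following conditions hold.
\begin{enumerate}[(I1)]
\item The $q$-series is preserved by the moves (A$-$) and (B$-$) between negative-definite trees with positive edges.
\item Suppose a negative-definite tree with positive edges is obtained from $\Gamma_\circ$ by moves (C) at a set of vertices, each adjacent to two nodes of $\Gamma_\circ$. Then the $q$-series of $\Gamma_\circ$ is summable, and it is preserved.
\end{enumerate}
\end{definition}

The factor $D$ at the leaves is the normalization used in \cite{MT1}. Invariance under flips is not required, since a flip reverses a chamber.

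\subsection{Linear relations}

\begin{lemma}\label{lem:sep}
Fix a tree $T$ with positive edges. If $\Y_a[\Gamma,F]=0$ for all $a$ and all negative-definite framings $\Gamma$ of $T$, then $F=0$.
\end{lemma}

\begin{proof}
Fix $\ell$, and give every vertex the framing $-m$. For $m$ large,
\[
E(\ell+B\nu)-E(\ell)=-(\nu,\ell)-\tfrac12(\nu,B\nu)>0\qquad\text{for all }0\neq\nu\in Q^V.
\]
So $c(\ell)$ is the coefficient of $q^{E(\ell)}$ in the sum over the class of $\ell$.
\end{proof}

Call a series in $z_1,\dots,z_n$ \emph{proper} if, for each $\gamma$, only finitely many exponents in its support satisfy $\ell_1+\dots+\ell_n=\gamma$. The variables of a proper series can be set equal. Properness survives multiplying by a Laurent polynomial, and taking a coefficient with respect to some of the variables.

\begin{lemma}\label{lem:rel}
An invariant weighting has the following properties.
\begin{enumerate}[(i)]
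\item Subdividing an edge does not change $C_T$.
\item If $T$ is obtained from $T_\circ$ by deleting a leaf adjacent to $v$, then $C_T=D(z_v)C_{T_\circ}$ when $v$ is a node of $T_\circ$, and $C_T=C_{T_\circ}$ otherwise.
\item Each $C_T$ is proper. Contracting a set of edges between nodes identifies the corresponding variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from (I1) and Lemmas \ref{lem:moves}(i) and \ref{lem:sep}. For (iii), subdivide the chosen edges by vertices of framing $0$ with opposite edge signs. Any negative-definite framing of the contracted tree arises from such a tree by moves (C). So (I2) and the same two lemmas show that the identification of variables is defined and gives the series of the contracted tree. To get properness, use (i) to remove the vertices of degree $2$, and contract all edges between nodes.
\end{proof}

\subsection{Two lemmas on proper series}
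For $J\subseteq\Delta^+$ put $\nabla_J=\prod_{\alpha\in J}(1-z^{-\alpha})$, and let $\nabla=\nabla_{\Delta^+}=z^{-\rho}D$. For a series $U$ with exponents in $Q$, write $U_J=\nabla_{\Delta^+\setminus J}\,U$. We say that $U$ has the \emph{support property} if every $U_J$ is supported on $\Z J$. A similar condition defines the spaces of De Concini--Procesi--Vergne \cite{DPV}. For series in two variables, write
\[
X_{I,J}=\nabla_{\Delta^+\setminus I}(z_1)\,\nabla_{\Delta^+\setminus J}(z_2)\,X .
\]

\begin{lemma}\label{lem:supp}
Let $X(z_1,z_2)$ be proper, with $\nabla(z_2)X=U(z_1)$ and $\nabla(z_1)X=U'(z_2)$. Then $U$ has the support property.
\end{lemma}

\begin{proof}
Proper series can be pushed forward along $(\ell_1,\ell_2)\mapsto(\ell_1+\ell_2,\ \ell_1\bmod\Z J)$. The polynomials $\nabla_J(z_1)$ and $\nabla_J(z_2)$ have the same image. Hence so do
\[
U_J(z_1)=\nabla_J(z_2)X_{J,J}\qquad\text{and}\qquad U'_J(z_2)=\nabla_J(z_1)X_{J,J}.
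\]
The image of the second is supported where the last coordinate vanishes. So $U_J$ is supported on $\Z J$.
\end{proof}

Number the positive roots. A \emph{broken circuit} is a minimal linearly dependent subset of $\Delta^+$ with its first element removed. Let $\mathcal N$ be the set of subsets of $\Delta^+$ containing no broken circuit. By the theorems of Whitney and Zaslavsky, $|\mathcal N|$ is the number of chambers, namely $|W|$ \cite[Lectures 2 and 4]{Sta}.

\begin{lemma}\label{lem:nbc}
Let $X(z_1,z_2)\neq0$ be proper and have the support property in each variable. Put $U(z)=\nabla(z)X(z,z)$. Then $U_S$ has nonzero constant term for some $S\in\mathcal N$.
\end{lemma}

\begin{proof}
For disjoint $I$ and $J$ we have
\begin{equation}\label{eq:diag}
X_{I,J}(z,z)=U_{I\cup J}(z).
\end{equation}
Call $(I,J)$ \emph{minimal} if $X_{I,J}\neq0$ and $|I|+|J|$ takes the least possible value $n$. For a minimal pair, $X_{I,J}$ is killed by $1-z_1^{-\alpha}$ for $\alpha\in I$, and by $1-z_2^{-\alpha}$ for $\alpha\in J$. It is supported on $\Z I\times\Z J$, so its coefficients there equal one nonzero constant. Properness forces $\Z I\cap\Z J=0$. By \eqref{eq:diag}, $U_{I\cup J}$ is then a nonzero multiple of $\sum_{\gamma\in\Z(I\cup J)}z^\gamma$.

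Thus there are sets $S$ with $|S|=n$ and $U_S\neq0$. By \eqref{eq:diag}, every splitting $S=I\sqcup J$ of such a set is minimal. So $S$ is linearly independent, and $U_S$ is a nonzero multiple of $\sum_{\gamma\in\Z S}z^\gamma$. Choose $S$ for which the sum of the numbers of its elements is least.

Suppose $S$ contains a broken circuit $S'$, with missing first element $\alpha$. Then $\alpha\notin S$, and $m\alpha\in\Z S'$ for some $m\geq1$. So $1-z^{-m\alpha}=\sum_{\beta\in S'}p_\beta(1-z^{-\beta})$ for some Laurent polynomials $p_\beta$. Multiplying by $U_{S\cup\{\alpha\}}$ gives
\[
(1+z^{-\alpha}+\dots+z^{-(m-1)\alpha})\,U_S=\sum_{\beta\in S'}p_\beta\,U_{(S\setminus\{\beta\})\cup\{\alpha\}}.
\]
The left side is nonzero, while the right side vanishes by the choice of $S$. This contradiction shows $S\in\mathcal N$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:2}]
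The weighting given by a single chamber $\chi$ is invariant by Lemma \ref{lem:moves}. It is summable in (I2) because $K_\chi$ is supported in a translate of a cone with no line, so that $\phi$ is finite-to-one on the support. These $|W|$ weightings are linearly independent by \eqref{eq:apex}. It remains to show that the space of invariant weightings has dimension at most $|W|$.

By Lemma \ref{lem:rel}, an invariant weighting is determined by its values on trees with at least one node and all degrees equal to $1$ or $3$. For such a tree put $\widetilde C_T=C_T\prod_{v\in N}z_v^\rho$, which has exponents in $Q^N$. Deleting a leaf at a node $v$ multiplies $\widetilde C_T$ by $\nabla(z_v)$, and the result does not involve $z_v$.

Call $w$ an \emph{end node} if it is adjacent to at least two leaves. Attach two new leaves to one of them, say $u$, to obtain a tree $T'$. Then $\nabla(z_u)\widetilde C_{T'}=\widetilde C_T$ does not involve $z_u$, and $\nabla(z_w)\widetilde C_{T'}$ does not involve $z_w$. Apply Lemma \ref{lem:supp} to each coefficient with respect to the remaining variables. It shows that $\widetilde C_T$ has the support property in the variable of each end node.

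Let $U$ be $\widetilde C_T$ for the tree with one node. Suppose the constant terms of $U_S$ vanish for all $S\in\mathcal N$. We show that the weighting is zero. For the tree with two nodes, $X=\widetilde C_T$ satisfies $\nabla(z)X(z,z)=U(z)$. Lemma \ref{lem:nbc} gives $X=0$, and hence $U=0$.

A tree with more nodes has two end nodes $w_1,w_2$. Let $X(z_{w_1},z_{w_2})$ be any coefficient of $\widetilde C_T$ with respect to the other variables. By induction on the number of nodes, $\nabla(z_{w_1})X=0$. So $\nabla(z)X(z,z)=0$, and Lemma \ref{lem:nbc} gives $X=0$. The dimension is therefore at most $|\mathcal N|=|W|$.

Finally, by \eqref{eq:equiv}, \eqref{eq:apex}, and Lemma \ref{lem:sep}, the $q$-series is $W$-invariant if and only if all the $\lambda_\chi$ are equal.
\end{proof}

\begin{proposition}\label{prop:conseq}
\begin{enumerate}[(i)]
\item Let $T$ have $n\geq1$ nodes. As functions of $a$ and of a negative-definite framing, the series $\Y_{\xi,a}$ are linearly independent. A combination $\sum_\xi\lambda_\xi\Y_{\xi,a}$ is $W$-invariant if and only if $\lambda_{w\xi}=\lambda_\xi$ for all $w$ and $\xi$. In particular, if $n\geq2$, then $\Y^+_a\neq\widehat Z_a$ for some framing and some $a$.
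\item If $G_{vv}<0$ at some node of $\Gamma$, then no nonzero invariant weighting is summable on $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The series $F_\xi$ are linearly independent by \eqref{eq:apex}, so (i) follows from Lemma \ref{lem:sep} and \eqref{eq:equiv}.

For (ii), it suffices to find infinitely many exponents of $C_T$ that differ only at $v$, since $E\to-\infty$ along them. Choose $\chi$ with $\lambda_\chi\neq0$. If there are other nodes $w$, fix their exponents at $-(\deg w-2)\rho_\chi$. By \eqref{eq:apex}, the coefficient is $\pm\lambda_\chi K_\chi(z_v)^{\deg v-2}$, which has infinite support. If $v$ is the only node, then $C_T\neq0$ and $D^{\deg v-2}C_T$ is constant. So $C_T$ is not a Laurent polynomial.
\end{proof}

The framings used in Lemma \ref{lem:sep} give reduced and refinable trees, so (i) applies in the setting of \cite{MT1}. The inequality can also be read off from \cite[\S6.4]{MT1}, where $\Y_{(1,1),\mathrm{tot}}=\Y_{(-1,-1),\mathrm{tot}}\neq\widehat Z_{\mathrm{tot}}$.

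\section{Radial limits}\label{sec:lim}

This section proves Theorem \ref{thm:3}. Let $\Delta$ be the root system of $\mathfrak g$, with long roots of squared length $2$. The coroot lattice $Q^\vee\subseteq Q$ is then even, and its dual lattice is $P$. Write $\zeta^x=e^{2\pi ix/k}$ and $\Lambda=P/kQ^\vee$. At $q=e^{2\pi i/k-\hbar}$, the power $q^x$ means $\zeta^xe^{-\hbar x}$.

For $\nu\in\Lambda$ and $x\in\ft$, let $D(\zeta^\nu e^x)$ be the value of $D$ at $z^\lambda=\zeta^{\langle\lambda,\nu\rangle}e^{\langle\lambda,x\rangle}$. Call $\nu$ \emph{regular} if $D(\zeta^\nu)\neq0$, and \emph{singular} otherwise. The coefficients in Theorem \ref{thm:3} are
\begin{equation}\label{eq:omega}
\omega_k(a)=\frac1{|W|\,D(\zeta^\rho)\,|\det B|^{r/2}}\sum_{b\in(Q^\vee)^V/B(Q^\vee)^V}e^{\pi ik(b,Gb)+2\pi i(b,Ga)}.
\end{equation}
They do not depend on the representative of $a$. For $A_1$ they are the coefficients in \cite{GPPV,Mur2}.

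\subsection{Gauss sums}
Put $\mathfrak G=|\Lambda|^{|V|/2}e^{\pi ir\sigma/4}$. Poisson summation over $P^V$ with a Gaussian regulator gives the reciprocity formula (cf.\ \cite{DT})
\begin{equation}\label{eq:recip}
\sum_{\mu\in\Lambda^V}\zeta^{\frac12(\mu,B\mu)+(\mu,\ell)}=\mathfrak G\,|W|\,D(\zeta^\rho)\,\omega_k(\ell)\,\zeta^{E(\ell)}\qquad\text{for }\ell\in P^V.
\end{equation}

We recall the modular data of $\mathfrak g$ \cite[\S3.3]{BK}. The colors are the $W$-orbits of regular elements of $\Lambda$, represented in the fundamental alcove, and these orbits are free. The quantum dimension, the twist, and the invariant of the positive Hopf link are
\[
\frac{D(\zeta^\nu)}{D(\zeta^\rho)},\qquad\zeta^{\frac12(|\nu|^2-|\rho|^2)},\qquad\frac1{D(\zeta^\rho)}\sum_{w\in W}\sgn(w)\,\zeta^{\langle w\nu,\nu'\rangle}.
\]
Unfolding the sums over $W$, the surgery link of $\Gamma$ evaluates to
\[
\frac{\prod_{uv}B_{uv}^{|\Delta^+|}\ \zeta^{-\frac12|\rho|^2\tr B}}{|W|\,D(\zeta^\rho)^{|V|+1}}\,S_\Gamma,\qquad
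S_\Gamma:=\sum_{\substack{\mu\in\Lambda^V\\ \text{all }\mu_v\text{ regular}}}\zeta^{\frac12(\mu,B\mu)}\prod_vD(\zeta^{\mu_v})^{2-\deg v}.
\]
By \eqref{eq:recip}, the unknot with framing $\pm1$ evaluates to $(\mp1)^{|\Delta^+|}\zeta^{\mp\frac32|\rho|^2}|\Lambda|^{1/2}e^{\pm\pi ir/4}/D(\zeta^\rho)$. With the normalization $\tau_k(S^3)=1$, this gives
\begin{equation}\label{eq:wrt}
\tau_k(M)=\frac{s(\Gamma)\,\zeta^{\frac12(3\sigma-\tr B)|\rho|^2}}{\mathfrak G\,|W|\,D(\zeta^\rho)}\,S_\Gamma .
\end{equation}

Now put $\hbar=t^2$ and write $F_\xi=\sum c_\xi(\ell)z^\ell$. By \eqref{eq:Y} and \eqref{eq:recip},
\begin{equation}\label{eq:sigma}
\sum_a\omega_k(a)\Y_{\xi,a}(q)=\frac{s(\Gamma)\,q^{\frac12(3\sigma-\tr B)|\rho|^2}}{\mathfrak G\,|W|\,D(\zeta^\rho)}\,\Sigma(t),
\end{equation}
where
\[
\Sigma(t)=\sum_{\mu\in\Lambda^V}\zeta^{\frac12(\mu,B\mu)}\sum_\ell c_\xi(\ell)\,\zeta^{(\mu,\ell)}e^{-E(t\ell)}.
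\]
We must show that $\Sigma(t)$ has an expansion in powers of $t^2$, independent of $\xi$, with constant term $S_\Gamma$.

\subsection{An asymptotic expansion}
Let $\mathcal S$ be the Fr\'echet space of smooth functions on $\ft^V$ whose derivatives of all orders decrease rapidly on $K+\Omega_\xi$ for every compact $K$. Positivity gives $e^{-E}\in\mathcal S$.

Polynomials in $x\in\ft^V$ act on $\mathcal S$, with $(\gamma,x)$ acting as the directional derivative $\partial_\gamma$. For $0\neq\beta\in\Omega_\xi$, the operator $\partial_\beta$ has the continuous inverse $g\mapsto-\int_0^\infty g(\,\cdot+s\beta)\,ds$. So the action extends to the ring $\mathcal R$ obtained by inverting all $\langle\alpha,x_v\rangle$ with $\alpha\in\Delta$ and $v\in N$. Define
\[
I(R)=\bigl(R(\partial)e^{-E}\bigr)(0)\qquad\text{for }R\in\mathcal R,
\]
and extend $I$ coefficientwise to $\mathcal R(\!(t)\!)$. On polynomials, $I$ does not depend on $\xi$. For $\mu\in\Lambda^V$, let
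\[
R_\mu=\prod_vD(\zeta^{\mu_v}e^{tx_v})^{2-\deg v}\in\mathcal R(\!(t)\!).
\]

\begin{lemma}\label{lem:EM}
As $t\to0^+$, the sum $\sum_\ell c_\xi(\ell)\zeta^{(\mu,\ell)}e^{-E(t\ell)}$ has the asymptotic expansion $I(R_\mu)$.
\end{lemma}

\begin{proof}
The series $F_\xi$ is a Laurent polynomial times finitely many geometric series $\sum_nz^{n\beta}$, with $\beta$ among the generators of $\Omega_\xi$. Let $T_\gamma$ be translation by $t\gamma$. The sum is obtained by substituting $\zeta^{(\mu,\gamma)}T_\gamma$ for $z^\gamma$ in $F_\xi$, applying the result to $e^{-E}$, and evaluating at $0$.

Say that a family of operators on $\mathcal S$ is $O(t^j)$ if it is equicontinuous for $0<t\leq1$ after division by $t^j$. Such estimates multiply under composition, so it suffices to expand each factor. By Taylor's theorem, $T_\gamma$ has the expansion $e^{t\partial_\gamma}$.

For $|\omega|=1$, the operator $H=\sum_{n\geq0}\omega^nT_\beta^n$ is $O(t^{-1})$ and is inverse to $1-\omega T_\beta$. Let $L_j(y)$ be the Laurent series of $(1-\omega e^y)^{-1}$ truncated after degree $j$. Taylor's theorem gives
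\[
(1-\omega T_\beta)\,L_j(t\partial_\beta)=1+O(t^{j+1}).
\]
Multiplying by $H$ gives $H=L_j(t\partial_\beta)+O(t^j)$, as required.
\end{proof}

\subsection{Pruning the tree}
Assume for now that $\Gamma$ has a node $o$, and take it as the root. For $u\neq o$, let $\hat u$ be the nearest node strictly above $u$. Positivity gives $G_{\hat u\hat u}>0$. For $u\neq o$ a node or a leaf, put
\[
\kappa=G_{u\hat u}/G_{\hat u\hat u},\qquad\kappa'=G_{uu}-\kappa^2G_{\hat u\hat u}.
\]
Define an operator on polynomials $f$ on $\ft$ by
\[
(\mathsf E_uf)(x)=f(\partial_y)\exp\bigl(\kappa\langle x,y\rangle-\tfrac12\kappa'|y|^2\bigr)\Big|_{y=0}.
\]
This is a formal Gaussian conditional expectation. The number $\kappa'$ may have either sign.

\begin{lemma}\label{lem:cond}
If $R\in\mathcal R$ involves no variable of the branch at $\hat u$ containing $u$, then
\[
I\bigl(f(x_u)R\bigr)=I\bigl((\mathsf E_uf)(x_{\hat u})R\bigr).
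\]
\end{lemma}

\begin{proof}
Let $L\subset\ft^V$ be the subspace of vectors vanishing on that branch. By Lemma \ref{lem:branch}(i),
\[
E(\ell+ye_u)=E(\ell+\kappa ye_{\hat u})+\tfrac12\kappa'|y|^2\qquad\text{for }\ell\in L,\ y\in\ft .
\]
Differentiating in $y$ shows that $f(\partial_u)e^{-E}$ and $(\mathsf E_uf)(\partial_{\hat u})e^{-E}$ agree on $L$. The value $(R(\partial)g)(0)$ depends only on the restriction of $g$ to $L$.
\end{proof}

For $x\in\ft$, let $\mathcal A$ be the ring of power series in $t^2$ and the coordinates of $tx$. Its elements are the sums $\sum_jt^jp_j(x)$ in which $p_j$ has terms only in degrees $j,j-2,\dots$. The operator $\mathsf E_u$ commutes with $W$, does not raise degrees, preserves their parity, and fixes $1$. So it acts on $\mathcal A$ and preserves constant terms.

Call $\Psi\colon\Lambda\to\mathcal A$ \emph{alternating} if $\Psi(w\nu,wx)=\sgn(w)\Psi(\nu,x)$ for all $w\in W$. An example is $\mathsf D(\nu,x)=D(\zeta^\nu e^{tx})$.

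\begin{lemma}\label{lem:div}
If $\Psi$ is alternating, then $\Psi(\nu,\cdot)/\mathsf D(\nu,\cdot)\in\mathcal A$ for every $\nu$. If $\nu$ is singular, then $\Psi(\nu,\cdot)$ has constant term $0$.
\end{lemma}

\begin{proof}
Let $J=\{\alpha\in\Delta^+:\langle\alpha,\nu\rangle\in k\Z\}$, which is nonempty exactly when $\nu$ is singular. By the product formula for $D$, the element $\mathsf D(\nu,x)$ is a unit of $\mathcal A$ times $\prod_{\alpha\in J}t\langle\alpha,x\rangle$.

For $\alpha\in J$, the reflection $s_\alpha\nu=\nu-\langle\alpha,\nu\rangle\alpha^\vee$ fixes $\nu$ in $\Lambda$. So each coefficient $p_j$ of $\Psi(\nu,\cdot)$ is odd under $s_\alpha$, and hence is divisible by $\prod_{\alpha\in J}\langle\alpha,x\rangle$. The quotient $\Psi(\nu,x)/\prod_{\alpha\in J}t\langle\alpha,x\rangle$ again satisfies the degree condition defining $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
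Put $\mathsf E_u=\mathrm{id}$ when $\deg u=2$, and let $p(u)$ be the parent of $u$. Working upward from the leaves, define
\begin{align*}
\Phi_u(\nu,x)&=\zeta^{\frac12m_u|\nu|^2}\,\mathsf D(\nu,x)^{2-\deg u}\prod_{u'\text{ child of }u}\Psi_{u'}(\nu,x),\\
\Psi_u(\nu',x)&=\sum_{\nu\in\Lambda}\zeta^{B_{u\,p(u)}\langle\nu',\nu\rangle}\,(\mathsf E_u\Phi_u)(\nu,x)\qquad(u\neq o).
\end{align*}
For $u\neq o$ we claim that $\Phi_u$ and $\Psi_u$ take values in $\mathcal A$ and are alternating. The vertex $u$ has $\deg u-1$ children. By induction and Lemma \ref{lem:div}, $\Phi_u$ is $\mathsf D$ times a $W$-invariant function with values in $\mathcal A$. This proves the claim for $\Phi_u$. It follows for $\Psi_u$ because $\mathsf E_u$ and the kernel of the sum commute with $W$. The root has $\deg o$ children, so $\Phi_o$ is $\mathsf D^2$ times a function with values in $\mathcal A$.

By Lemma \ref{lem:EM}, $\Sigma(t)$ has the expansion $\sum_\mu\zeta^{\frac12(\mu,B\mu)}I(R_\mu)$. We remove the vertices $u\neq o$ from this expression, treating children before parents. Once the descendants of $u$ are removed, the factors involving $\mu_u$ or $x_u$ combine to
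\[
\zeta^{B_{u\,p(u)}\langle\mu_{p(u)},\mu_u\rangle}\,\Phi_u(\mu_u,x),
\]
where $x=x_u$ if $\deg u\neq2$, and $x=x_{\hat u}$ if $\deg u=2$.

In the first case, this factor is polynomial in $x_u$ at each order in $t$. The other factors involve no variable of the branch at $\hat u$ containing $u$, since the vertices between $u$ and $\hat u$ have degree $2$. So Lemma \ref{lem:cond} applies. In both cases, summing over $\mu_u$ leaves the factor $\Psi_u(\mu_{p(u)},x_{\hat u})$. At the end we obtain
\[
\Sigma(t)\sim\sum_{\nu\in\Lambda}I\bigl(\Phi_o(\nu,x_o)\bigr).
\]
Here $I$ is applied only to polynomials, and it kills those that are odd. So the right side is a power series in $t^2$ that does not depend on $\xi$.

Its constant term is computed by the same recursion on constant terms. For singular $\nu$, every $\Phi_u(\nu,\cdot)$ has constant term $0$. For regular $\nu$, the constant term of $\mathsf D(\nu,\cdot)^{2-\deg u}$ is $D(\zeta^\nu)^{2-\deg u}$. The recursion therefore sums over regular colors only, and it returns $S_\Gamma$.

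If $\Gamma$ has no node, then $\Sigma(t)$ is a finite sum and is analytic in $t^2$. Choose any root and run the recursion at $t=0$, without the operators $\mathsf E_u$. Singular colors drop out as before, so $\Sigma(0)=S_\Gamma$. In both cases the theorem follows from \eqref{eq:wrt} and \eqref{eq:sigma}.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples have two nodes and positive edges, and $G|_{N\times N}$ is indefinite. This is the linking matrix of the fibers of the JSJ pieces. By Lemma \ref{lem:reduce}, that matrix is definite for a manifold given by a weakly definite tree. So neither example is refinable.

\subsection{Positive pairs for every root system}
Take two adjacent nodes of framing $1$, each with two leaves of framing $p\geq3$. With $\beta=1-2/p$,
\[
G|_{N\times N}=\frac1{1-\beta^2}\begin{pmatrix}\beta&-1\\-1&\beta\end{pmatrix}.
\]
For $\xi=(\chi,-\chi)$, positivity means that $\beta|x|^2+\beta|y|^2+2\langle x,y\rangle>0$ for all $x,y\in\mathbb R_{\geq0}\Delta_\chi$, not both zero. This cone contains no line, so $\langle x,y\rangle\geq-c|x||y|$ on it for some $c<1$. Hence the pair is positive for all large $p$, and Theorems \ref{thm:1} and \ref{thm:3} apply.

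\subsection{A splice of two trefoil exteriors}
Take two nodes of framing $-1$, each with leaves of framings $-2$ and $-3$, joined by a chain of two vertices of framing $-6$. Then
\[
\det B=-1,\qquad\sigma=-6,\qquad\tr B=-24,\qquad G|_{N\times N}=\begin{pmatrix}6&-36\\-36&6\end{pmatrix}.
\]
For $A_1$, the positive assignments are $\xi=(\chi,-\chi)$. Let $\psi=\left(\frac{12}{\cdot}\right)$ be the Kronecker symbol. Summing over the leaves gives
\begin{align*}
\Y_\xi(q)&=q^{23/12}\sum_{m,n\geq1}\psi(m)\psi(n)\,q^{(m^2+12mn+n^2)/24}\\
&=q^{5/2}\bigl(1-2q^3-2q^5+2q^{10}+2q^{13}+q^{14}+\cdots\bigr).
\end{align*}
This is an indefinite false theta function like those of \cite{Mur1}. By Corollary \ref{cor:undecorated}, it is a homeomorphism invariant.

As a check on Theorem \ref{thm:3}, take $k=2$, where $\tau_2=1$ and $\omega_2=1/(4i)$. At $q=-1$ the terms factor as $i\,\varphi(m)\varphi(n)$. Here $\varphi$ is odd of period $24$, equals $1$ at $1,5,7,11$, and vanishes at integers not prime to $6$. The radial limit is $i\,L(0,\varphi)^2=4i$, as predicted.

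\end{document}
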